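# Han–Kobayashi Coding Loses Degrees of Freedom on Fading One-sided Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

This work concerns two-user one-sided Gaussian interference channels with several antennas or subcarriers, where the fading is independent over time and known only to the receivers. The Han–Kobayashi (HK) region is within a constant gap of capacity for all static channels, and for scalar one-sided channels with any fading. It is shown that this fails in general. On an explicit channel with four subcarriers, a linear code over two time slots gives both users their interference-free degrees of freedom, whereas the HK region, optimized over all inputs and time sharing, has strictly fewer sum degrees of freedom. Two antennas at the interferer already allow an unbounded gap. No fixed block length removes the loss: for every $k$ there is a channel on which the $k$-letter HK region, while fully protecting one user, gives the other at most $77.1\%$ of its achievable rate. Conversely, on every one-sided channel the HK region secures the fraction $1-1/e$, up to an additive constant that depends only on the number of antennas. Finally, the exact sum degrees of freedom of such channels is undecidable.

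## I. Introduction

Etkin, Tse and Wang [1] proved that the scheme of Han and Kobayashi [2] comes within one bit of the capacity region of the two-user Gaussian interference channel. A constant gap was later established for static channels with multiple antennas [3], [4]. When the channel fades and the transmitters lack channel state information (CSI), the interferer no longer knows which part of its signal causes harm. Building on the layered approach of Tse and Yates [5], Zhu and Guo [6] showed that a scheme of the HK type is nevertheless within 12.772 bits of capacity on the scalar one-sided channel, whatever the fading statistics.

Later results point the same way. The gap is bounded for scalar two-sided channels whose fading has a finite logarithmic Jensen's gap [7]. Simple schemes are optimal for erasure models with weak or strong interference [8], [9], and Gaussian codebooks attain the degrees of freedom (DoF) under isotropic multi-antenna fading [10]. It is natural to expect the HK region to be approximately optimal for every two-user Gaussian interference channel with memoryless fading.

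This work shows that it is not, even when the interference is one-sided. The counterexamples are parallel channels whose subchannels switch on and off in a correlated manner, as in the bursty multicarrier model of [11]. The mechanism is simple. An HK receiver decodes a fixed part of the interference and treats the rest as noise. In the scheme proposed here, the interferer spreads its symbols over a short block. In every block where the interference collides with the desired signal, the receiver has enough clean observations to reconstruct it. In the other blocks it cannot decode the interference and has no need to.

The closest earlier result is due to Nair, Xia and Yazdanpanah [12], who found binary nonlinear channels on which two-letter coding exceeds the HK region by small margins. Nair and Yazdanpanah [13] obtained a similar conclusion for superposition coding on three-receiver product erasure broadcast channels. The comparison with a multi-letter extension is taken from these works. Blind interference alignment [14] also gains DoF by precoding across time without CSI, but it needs temporal correlation, which is absent here. To our knowledge, no loss of DoF by the HK region was known for a memoryless two-user Gaussian channel.

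The contributions are the following:

- A fading one-sided channel is given whose capacity region is determined to within a constant, and whose HK region has strictly fewer sum DoF.
- For every block length, the multi-letter HK region is shown to lose more than $22.9\%$ of the interferer's rate on some channel.
- A multiplicative guarantee of $1-1/e$ is proved for all antenna numbers and all fading laws.
- The sum DoF is shown to be undecidable, so the explicit description in [6] has no general counterpart for vector channels.

Section II gives the models and Section III states the results. The main idea is developed on a binary erasure example in Section IV and carried to Gaussian channels in Section V. Section VI proves the multiplicative guarantee, and Section VII concludes. Undecidability is proved in the Appendix.

## II. Models and Notation

### A. The Gaussian Model

Users 1 and 2 send vectors $W_t$ and $X_t$ in slot $t$, and their receivers observe

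$$Y_t=\boldsymbol G_{1t}W_t+\boldsymbol G_{0t}X_t+N_t,\qquad Z_t=\boldsymbol G_{2t}X_t+N'_t. \tag{1}$$

The noises are independent $\mathcal{CN}(0,\boldsymbol I)$ vectors, and each transmitter has total average power $P$. The matrices are independent and identically distributed (i.i.d.) over time, with $\mathbb E\log(1+\|\boldsymbol G_i\|)<\infty$. Each receiver knows its own matrices, and the transmitters know only their law. In information quantities, an output is always understood to include the matrices known with it.

The capacity region is denoted by $\mathcal C$. Logarithms are binary. A term $O(1)$ stays bounded as $P\to\infty$, and may depend on the channel parameters and the block length.

### B. The Parallel On–Off Model

This special case of (1) has finitely many subchannels $j$, with

$$Y_j=1_{\{j\in\mathcal S\}}G_{1j}W_j+1_{\{j\in B_0\}}G_{0j}X_j+N_j,\qquad Z_j=1_{\{j\in B_2\}}G_{2j}X_j+N_j' . \tag{2}$$

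Here $\mathcal S$ is the fixed set of *shared* subchannels, and $B_0$ and $B_2$ are random sets. The gains are i.i.d. copies of a variable $G$ with $\mathbb E\big|\log|G|\big|<\infty$. Constant gains, uniform phases and Rayleigh fading are all allowed. The sets and gains are mutually independent, so the three links are independent. The *erasure version* of (2) has inputs in $\mathbb F_2$, unit gains and no noise.

The family $\mathcal N(m,r,z,\epsilon,c)$, with $\epsilon>0$, has a set $\mathcal K$ of $m$ *key* subchannels, a set $\mathcal S$ of $r$ shared subchannels, and one *side* subchannel. Its states are as follows.

- With probability $\epsilon$, the set $B_0$ contains all of $\mathcal K\cup\mathcal S$, and the slot is called a *collision*. Otherwise it contains one uniformly chosen key subchannel and no other member of $\mathcal K\cup\mathcal S$.
- Independently, $B_0$ contains the side subchannel with probability $c$.
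- The set $B_2$ equals $\mathcal K\cup\mathcal S$ with probability $z$ and is empty otherwise.

For $k$ slots of this channel, a *coordinate* is a pair (slot, subchannel). Let $\mathcal V$ and $\mathcal Z$ be the random sets of coordinates selected by $B_0$ and $B_2$. Let $\mathcal A$ be $\mathcal V$ with the shared coordinates removed, so that $\mathcal A$ is where receiver 1 sees the interference cleanly. Its mean size per slot is

$$a=1+\epsilon(m-1)+c .$$

### C. The Han–Kobayashi Region

Let $\mathcal R_1$ be the closure of the set of nonnegative pairs satisfying

$$R_1\le I(W;Y|U,Q), \tag{3a}$$

$$R_2\le I(X;Z|Q), \tag{3b}$$

$$R_1+R_2\le I(W,U;Y|Q)+I(X;Z|U,Q) \tag{3c}$$

for some law $p(q)p(w|q)p(u,x|q)$ that meets the power constraints on average. Inputs and auxiliaries are otherwise arbitrary.

This is the full HK region of a one-sided channel. Indeed, because user 1 does not affect $Z$, the inequalities (3) are three of the seven in the compact form [15] of that region. The other four become redundant when user 1 has no common message (see also [12, Proposition 1]).

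The region $\mathcal R_k$ is obtained by applying (3) to $k$ slots and dividing by $k$. Every $\mathcal R_k$ is contained in $\mathcal C$.

## III. Main Results

*Theorem 1:* The capacity region of the Gaussian channel $\mathcal N(2,1,\frac12,\frac1{16},\frac38)$ is within $O(1)$ of the rectangle

$$0\le R_1\le\log P,\qquad 0\le R_2\le\tfrac32\log P,$$

and so is $\mathcal R_2$. However, every pair in the HK region $\mathcal R_1$ satisfies

$$R_1+R_2\le\left(\tfrac52-\tfrac1{128}\right)\log P+O(1).$$

The loss in this small example is modest. It can be a substantial fraction of a user's rate, and extending the HK region to any fixed number of letters does not prevent this.

*Theorem 2:* For every $k$ there are a parallel on–off channel and numbers $r,d>0$ with the following properties. The interference-free capacity of user 1 is $r\log P+O(1)$, and the pair

$$\big(r\log P-O(1),\ d\log P-O(1)\big)$$

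is achievable. Yet any pair in $\mathcal R_1\cup\dots\cup\mathcal R_k$ with $R_1\ge r\log P-o(\log P)$ has

$$R_2\le0.771\,d\log P+o(\log P).$$

The next theorem is the guarantee that does hold in general.

*Theorem 3:* Suppose that no terminal of (1) has more than $M$ antennas, and let $\kappa=M\log(8M)$. For every fading law, every $P$ and every $(R_1,R_2)\in\mathcal C$,

$$\Big((R_1-\kappa)^+,\ \big((1-e^{-1})R_2-\kappa\big)^+\Big)\in\mathcal R_1 .$$

Constant-gap optimality would mean that $1-e^{-1}$ could be replaced by $1$. By Theorems 2 and 3, the best possible factor lies between $0.632$ and $0.771$.

The last result is a separate obstruction, which concerns the capacity itself. The sum DoF is $\limsup_{P\to\infty}C_{\rm sum}/\log P$, where $C_{\rm sum}$ is the sum capacity.

*Theorem 4:* No algorithm decides, given a parallel on–off channel with $G\equiv1$ and rational state probabilities, whether its sum DoF equals a given rational number.

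Theorem 4 is about the exact value and does not exclude numerical approximation.

## IV. Proof for the Binary Erasure Example

The erasure version of Theorem 1 is exact and contains the main idea.

*Proposition 1:* The erasure version of $\mathcal N(2,1,\frac12,\frac1{16},\frac38)$ has capacity region $[0,1]\times[0,\frac32]$. Every pair in its HK region satisfies $R_1+R_2\le\frac52-\frac1{128}$.

### A. Proof of Achievability

The rectangle is the single-user outer bound. To achieve it, let $s_1,s_2,s_3$ be independent uniform bits. User 2 forms the following private signal $X_p$ over two slots, with zeros on the side subchannel:

| | key 1 | key 2 | shared |
|---|---|---|---|
| slot 1 | $s_1$ | $s_2$ | $s_3$ |
| slot 2 | $s_3$ | $s_1\oplus s_2\oplus s_3$ | $s_1$ |

The code has two properties. Either row determines $(s_1,s_2,s_3)$. So do the two keys of one row together with either key of the other row. It can be viewed as a small secret-sharing scheme [16].

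Let $U$ be uniform on all eight coordinates, let $X=U\oplus X_p$, and let $W$ be uniform. In a collision, receiver 1 sees both keys of that slot and at least one key of the other slot. Given $U$, it can therefore cancel the interference, so $I(W;Y|U)=2$.

The side subchannel gives $I(U;Y)\ge\frac34$. Receiver 2 is active in at least one slot with probability $\frac34$, so $I(X;Z|U)=\frac94$. Finally, $I(X;Z)=3$. The right side of (3c) is at least $\frac34+2+\frac94=5$, and hence $(1,\frac32)\in\mathcal R_2$.

### B. A Bound on the Han–Kobayashi Region

A *polymatroid* is a nondecreasing submodular set function $f$ with $f(\emptyset)=0$. Write $f(T|T')=f(T\cup T')-f(T')$. The following lemma is stated for the whole family because Section V needs it.

*Lemma 1:* Let $f$ be a polymatroid on the coordinates of $k$ slots of $\mathcal N(m,r,z,\epsilon,c)$, and let $\Delta=\mathbb Ef(\mathcal V)-\mathbb Ef(\mathcal A)$. Then

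$$\mathbb Ef(\mathcal Z)\le z(m+k-1)\,\mathbb Ef(\mathcal A)+\frac{zk}{\epsilon}\,\Delta. \tag{4}$$

*Proof:* Let $\mathcal K_t$ and $\mathcal S_t$ be the key and shared coordinates of slot $t$. Put $\mathcal A_t=\mathcal A\setminus\mathcal K_t$ and $\alpha_t=\mathbb Ef(\mathcal A|\mathcal A_t)$. The set $\mathcal A_t$ is independent of which members of $\mathcal K_t\cup\mathcal S_t$ belong to $\mathcal V$. By monotonicity,

$$f(\mathcal K_t\cup\mathcal S_t)\le f(\mathcal A_t)+f(\mathcal K_t|\mathcal A_t)+f(\mathcal S_t|\mathcal K_t\cup\mathcal A_t). \tag{5}$$

We bound the expectations of the three terms on the right.

The first equals $\mathbb Ef(\mathcal A)-\alpha_t$.

The second is at most $\sum_{x\in\mathcal K_t}\mathbb Ef(\{x\}|\mathcal A_t)$. This sum is at most $m\alpha_t$, because $\mathcal A$ contains either all keys of slot $t$ or a uniformly chosen one.

For the third, suppose that slot $t$ is a collision. Then $\mathcal A=\mathcal K_t\cup\mathcal A_t$ and $\mathcal V\supseteq\mathcal A\cup\mathcal S_t$, so the term is at most $f(\mathcal V)-f(\mathcal A)$. This event has probability $\epsilon$ and is independent of $\mathcal A_t$. The third expectation is therefore at most $\Delta/\epsilon$.

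Since the sets $\mathcal K_t$ are disjoint, submodularity gives $\sum_t\alpha_t\le\mathbb Ef(\mathcal A)$. Summing (5) over $t$ yields

$$\sum_{t=1}^kf(\mathcal K_t\cup\mathcal S_t)\le(k+m-1)\,\mathbb Ef(\mathcal A)+k\Delta/\epsilon .$$

By subadditivity, $\mathbb Ef(\mathcal Z)$ is at most $z$ times the left side. ■

To finish the proof of Proposition 1, fix any law in (3) and take $f(T)=H(X_T|U,Q)$ with $k=1$. Here $a=\frac{23}{16}$, and

$$H(Y|W,U,Q)=\mathbb Ef(\mathcal V),\qquad H(Y|U,Q)\le\mathbb Ef(\mathcal A)+1,\qquad H(Y|Q)\le a+1 .$$

Thus (3a) gives $R_1\le1-\Delta$. By (3c) and Lemma 1,

$$R_1+R_2\le a+1-\mathbb Ef(\mathcal V)+\mathbb Ef(\mathcal Z)\le\tfrac{39}{16}+7\Delta .$$

Eliminating $\Delta$ gives $8R_1+R_2\le\frac{151}{16}$. Adding $7R_2\le\frac{21}2$ gives $R_1+R_2\le\frac{319}{128}$, as claimed.

## V. Proof for the Parallel Gaussian Model

Consider $k$ slots of $\mathcal N(m,r,z,\epsilon,c)$ and any law in (3). For each coordinate $x$, let $\widetilde X_x=(G_x,\ G_xX_x+N_x)$, with independent gains and noises. Define

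$$f(T)=I(X;\widetilde X_T|U,Q).$$

The $\widetilde X_x$ are conditionally independent given $X$, so $I(X;\widetilde X_x|\widetilde X_T,U,Q)$ does not increase with $T$. Hence $f$ is a polymatroid.

Let $Y^{\rm s}$ be the outputs of receiver 1 on the shared subchannels, and let $Y^{\rm a}$ be its other outputs. Then

$$I(X;Y|W,U,Q)=\mathbb Ef(\mathcal V),\qquad I(X;Y^{\rm a}|U,Q)=\mathbb Ef(\mathcal A),\qquad I(X;Z|U,Q)=\mathbb Ef(\mathcal Z). \tag{6}$$

As before, $\Delta=\mathbb Ef(\mathcal V)-\mathbb Ef(\mathcal A)$.

### A. The Outer Bound on the Han–Kobayashi Regions

*Proposition 2:* If $z(m+k-1)\le1$ and $\epsilon\le zk$, then every pair in $\mathcal R_k$ satisfies

$$R_2\le a\log P+\frac{zk}{\epsilon}\,(r\log P-R_1)+O(1). \tag{7}$$

*Proof:* Apply the Gaussian maximum-entropy bound to each coordinate that carries a signal. Uniformly over all input laws,

$$I(X;Y^{\rm a}|Q)\le ka\log P+O(1),\qquad I(W,X;Y^{\rm s}|Y^{\rm a},\Theta)\le kr\log P+O(1), \tag{8}$$

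where $\Theta$ is either $Q$ or $(U,Q)$. By (3a), (6) and (8),

$$kR_1\le I(W,X;Y|U,Q)-I(X;Y|W,U,Q)\le kr\log P-\Delta+O(1). \tag{9}$$

Next, $I(W,U;Y|Q)=I(W,X;Y|Q)-I(X;Y|W,U,Q)$. So (3c) and Lemma 1 give

$$\begin{aligned}k(R_1+R_2)&\le k(r+a)\log P-\mathbb Ef(\mathcal V)+\mathbb Ef(\mathcal Z)+O(1)\\&\le k(r+a)\log P+\Big(\frac{zk}{\epsilon}-1\Big)\Delta+O(1).\end{aligned}$$

The coefficient of $\Delta$ is nonnegative. Bounding $\Delta$ by (9) yields (7). ■

### B. The Inner Bound

*Proposition 3:* Let

$$d=\frac{m+r}{r+1}\Big(1-(1-z)^{r+1}\Big). \tag{10}$$

Then $\mathcal R_{r+1}$ contains a pair with $R_1=r\log P-O(1)$ and $R_2=\min\{z(m+r),\,c+d\}\log P-O(1)$.

*Proof:* Use $k=r+1$ slots and a constant $Q$. Assign to each key or shared coordinate $x$ a vector $v_x\in\mathbb C^{m+r}$, so that any $m+r$ of these vectors are linearly independent. Distinct Vandermonde vectors have this property. Set $v_x=0$ on the side coordinates.

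Let $W$, $U$ and $s\in\mathbb C^{m+r}$ be independent, with i.i.d. $\mathcal{CN}(0,\rho)$ entries. Here $\rho$ is a constant multiple of $P$, small enough to meet the power constraints. User 2 sends $X_x=U_x+v_x^{\mathsf T}s$.

The gains rescale the singular values of a fixed matrix by factors between $\min_x|G_x|$ and $\max_x|G_x|$, whose logarithms are integrable. Therefore

$$f(T)=\operatorname{rank}\{v_x:x\in T\}\,\log P+O(1).$$

If the block has no collision, then $\mathcal V=\mathcal A$. Otherwise $\mathcal A$ contains the $m$ keys of a collision slot and at least one key from each of the other $r$ slots. In that case both $\mathcal A$ and $\mathcal V$ have rank $m+r$. Hence $\Delta=O(1)$, and

$$\begin{aligned}I(W;Y|U)&=I(X;Y|U)+I(W;Y|X)-I(X;Y|W,U)\\&\ge I(W;Y|X)-\Delta\\&=kr\log P-O(1).\end{aligned}$$

The set $\mathcal Z$ has rank $m+r$ unless it is empty, so $I(X;Z|U)=kd\log P+O(1)$. The side coordinates give $I(U;Y)\ge kc\log P-O(1)$. Finally,

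$$I(X;Z)\ge I(U;Z|s)=kz(m+r)\log P+O(1).$$

Substituting these in (3), with $I(W,U;Y)=I(U;Y)+I(W;Y|U)$, proves the claim. ■

### C. Proofs of Theorems 1 and 2

For Theorem 1, (10) gives $d=\frac98$, so $c+d=z(m+r)=\frac32$. By Proposition 3, $\mathcal R_2$ meets both single-user bounds to within $O(1)$. Proposition 2 with $k=1$ gives

$$8R_1+R_2\le\tfrac{151}{16}\log P+O(1)$$

on $\mathcal R_1$. Adding seven times the bound $R_2\le\frac32\log P+O(1)$ proves the theorem.

For Theorem 2, fix $k$, let $m$ be large, and take

$$r=\lfloor 9m/5\rfloor,\qquad z=\frac1{m+k-1},\qquad\epsilon=\frac1{m^2},\qquad c=0 .$$

Proposition 2 applies to every block length from $1$ to $k$. If $R_1\ge r\log P-o(\log P)$, it gives $R_2\le a\log P+o(\log P)$, where $a<1+1/m$.

Since $d\le z(m+r)$, Proposition 3 achieves the pair stated in the theorem. As $m\to\infty$,

$$d\to\tfrac{14}{9}\big(1-e^{-9/5}\big)>1.298 .$$

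Thus $a<0.771\,d$ for large $m$, which completes the proof.

### D. An Example with Two Transmit Antennas

The theorem of [6] has a single-antenna interferer. A second transmit antenna is enough to make the gap unbounded.

Take $\mathcal N(2,1,\frac12,\frac1{16},0)$ with $G\equiv1$, and drop the unused side subchannel. Let transmitter 2 have only two inputs $(X_1,X_2)$, with total power $P$. Feed the two keys and the shared subchannel with $X_1$, $X_2$ and $\sqrt P X_1$, respectively. This is an instance of (1) in which some gains equal $\sqrt P$.

*Proposition 4:* On this channel the pair $\big(\log P-O(1),\ \frac98\log P-O(1)\big)$ is achievable. Every pair in $\mathcal R_1$ satisfies

$$R_2\le\tfrac{17}{16}\log P+8(\log P-R_1)+O(1).$$

*Proof:* The proof of Proposition 2 uses the powers only in (8). In a collision, the shared output minus $\sqrt P$ times the first key output has second moment $O(P)$. So (8) still holds, and the bound follows.

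For achievability, let $s_1,s_2,s_3$ be independent, with independent real and imaginary parts uniform on $\{0,\dots,\lfloor\sqrt P/5\rfloor-1\}$. Let $W$ be Gaussian and $U$ constant. In the two slots, send

$$\big(s_1+s_3/\sqrt P,\ \ s_2\big)\qquad\text{and}\qquad\big(s_3+s_1/\sqrt P,\ \ s_1+s_2+s_3\big).$$

The key outputs are the integer counterparts of the table entries in Section IV-A, up to errors of bounded second moment. The same is true of the shared signal once the first key symbol of its slot is known and subtracted.

An integer that is observed with bounded mean-square error has bounded conditional entropy. By the chain rule, $(s_1,s_2,s_3)$ therefore has conditional entropy $O(1)$ given a whole slot. It also has conditional entropy $O(1)$ given $Y^{\rm a}$ in any block with a collision.

Its entropy is $3\log P+O(1)$. Hence $\Delta=O(1)$ and $I(X;Z)=\frac94\log P+O(1)$. The rates follow as in Proposition 3. ■

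## VI. The Multiplicative Guarantee

This section proves Theorem 3. Absorb the power into the matrices, so that $P=1$. Only the marginal channels matter, so the states of the two receivers may be taken to be independent. Define

$$C_i=\mathbb E\log\det(\boldsymbol I+\boldsymbol G_i\boldsymbol G_i^*),\quad i=1,2,\qquad C_0=\mathbb E\log\det(\boldsymbol I+\boldsymbol G_1\boldsymbol G_1^*+\boldsymbol G_0\boldsymbol G_0^*).$$

Following [6], we replace the signal of user 1 by Gaussian noise. Let

$$V=\boldsymbol G_0X+\widetilde N,\qquad A=V+\boldsymbol G_1\widetilde W,$$

where $\widetilde N$ and $\widetilde W$ are fresh $\mathcal{CN}(0,\boldsymbol I)$ vectors. Both $V$ and $A$ include the state $(\boldsymbol G_0,\boldsymbol G_1)$, and $X\to V\to A$ is a Markov chain.

### A. The Outer Bound

Consider a reliable code of length $n$, and put

$$n\Delta=I(X^n;V^n|A^n)=I(X^n;V^n)-I(X^n;A^n).$$

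The time-averaged second-moment matrix of $Y_t-A_t$, given the state, is at most $2(\boldsymbol I+\boldsymbol G_1\boldsymbol G_1^*)$. Therefore

$$I(W^n,X^n;Y^n)\le I(X^n;A^n)+I(W^n,X^n;Y^n|A^n)\le I(X^n;A^n)+n(C_1+M).$$

Subtract $I(X^n;Y^n|W^n)=I(X^n;V^n)$ and apply Fano's inequality. With $\delta_n\to0$, this gives

$$R_1\le C_1+M-\Delta+\delta_n,\qquad R_2\le\tfrac1nI(X^n;Z^n)+\delta_n\le C_2+\delta_n . \tag{11}$$

The maximum-entropy bound also gives $I(X^n;A^n)\le n(C_0-C_1)$.

### B. A Single-letter Input Extracted from the Code

For a single-letter input $X'$, write $V',A',Z'$ for the corresponding outputs. Let $\gamma$ be the supremum of

$$I(X';Z'|Q)-I(X';V'|Q)$$

over all $(Q,X')$ with $\mathbb E\|X'\|^2\le1$ and $I(X';V'|A',Q)\le\Delta$. The choice $X'=0$ shows that $\gamma\ge0$.

*Lemma 2:*

$$(1-e^{-1})\,\tfrac1nI(X^n;Z^n)\le C_0-C_1+\Delta+\gamma .$$

The proof differentiates with respect to an erasure probability, as in the area theorem [17]. The resulting differential inequality resembles the one behind the continuous greedy algorithm [18].

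*Proof:* For $u\in[0,1]$, let $Z_{[u]}$ be the sequence $Z^n$ with each entry erased independently with probability $1-u$. Let $Z_{[u]}^{\setminus t}$ be this sequence without slot $t$. Define

$$\varphi(u)=\tfrac1nI(X^n;Z_{[u]}),\qquad\psi(u)=\tfrac1nI(X^n;V^n,Z_{[u]}).$$

These functions are polynomials in $u$, with derivatives

$$\varphi'(u)=\frac1n\sum_tI(X_t;Z_t|Z_{[u]}^{\setminus t}),\qquad\psi'(u)=\frac1n\sum_tI(X_t;Z_t|V^n,Z_{[u]}^{\setminus t}).$$

We repeatedly use one consequence of memorylessness: the information that an output carries about $X_t$ cannot increase when further outputs are given. In particular, $\varphi$ is concave. Since $\varphi(0)=0$, we have $\varphi(u)\ge u\varphi(1)$.

Fix $u$. Let $\tau$ be uniform on $\{1,\dots,n\}$, and set

$$X'=X_\tau,\qquad Q=\big(\tau,\ V^{\tau-1},\ A_{\tau+1}^n,\ Z_{[u]}^{\setminus\tau}\big).$$

This pair is admissible in the definition of $\gamma$, because

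$$I(X';V'|A',Q)\le\frac1n\sum_tI(X_t;V_t|V^{t-1},A_t^n)=\Delta .$$

Write

$$v=I(X';V'|Q),\qquad b=I(X';Z'|Q),\qquad j=I(X';V',Z'|Q).$$

Then $j\le v+b$ and $b-v\le\gamma$. Since each $A_t$ is a degraded version of $V_t$,

$$\psi'(u)\le I(X';Z'|V',Q)=j-v .$$

On the other hand, $Z_t$ is present in $Z_{[u]}$ with probability $u$. The chain rule therefore gives

$$\psi(u)-\varphi(u)=\frac1n\sum_tI(X_t;V_t|V^{t-1},Z_{[u]})\ge(1-u)v+u(j-b).$$

Subtracting the last two inequalities,

$$\psi'(u)-\psi(u)+\varphi(u)\le(1-u)(j-2v)+u(b-v)\le b-v\le\gamma .$$

Consequently,

$$\frac{d}{du}\Big[e^{-u}\big(\psi(u)+\gamma\big)\Big]\le-e^{-u}\varphi(u)\le-ue^{-u}\varphi(1).$$

Integration over $[0,1]$ yields

$$e^{-1}\big(\psi(1)+\gamma\big)+(1-2e^{-1})\,\varphi(1)\le\psi(0)+\gamma .$$

The lemma follows from $\psi(1)\ge\varphi(1)$, $\gamma\ge0$ and

$$\psi(0)=\tfrac1nI(X^n;A^n)+\Delta\le C_0-C_1+\Delta .\qquad■$$

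### C. The Inner Bound

Take an admissible pair $(Q,X')$ whose objective is at least $\gamma-1$. Let

$$W\sim\mathcal{CN}(0,\boldsymbol I/M),\qquad U\sim\mathcal{CN}\big(0,\boldsymbol I/(2M)\big)$$

be independent of that pair and of each other, and send $X=U+X'/\sqrt2$. Both power constraints hold.

Doubling the covariance of a Gaussian noise $N$ costs at most $M$ bits of mutual information. To see this, add an independent copy $\bar N$ to the output. The loss is at most $h(\bar N)-h(\bar N|N+\bar N)\le M$. It follows that

$$I(X;Z|U,Q)\ge I(X';Z'|Q)-M,\qquad I(X;Y|U,Q)\ge I(X';A'|Q)-M .$$

Also, $I(X;Y|W,U,Q)\le I(X';V'|Q)$ by data processing. Conditioning on $X'$ gives

$$I(W;Y|X,Q)\ge C_1-M\log M,\qquad I(W,X;Y|Q)\ge C_0-M\log(2M),$$

and likewise $I(X;Z|Q)\ge C_2-M\log(2M)$.

Now use the chain-rule identities from Propositions 2 and 3. The right sides of (3a), (3b) and (3c) are at least

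$$C_1-\Delta-M\log(2M),\qquad C_2-M\log(2M),\qquad C_0+\gamma-1-M\log(4M), \tag{12}$$

respectively.

Put $R_1'=R_1-\kappa$ and $R_2'=(1-e^{-1})R_2-\kappa$. By (11) and Lemma 2,

$$R_1'\le C_1-\Delta-M\log(4M)+\delta_n,\qquad R_2'\le C_2-\kappa+\delta_n,$$

$$R_1'+R_2'\le C_0+\gamma-M\log(4M)-\kappa+2\delta_n .$$

For large $n$, these bounds are below the three quantities in (12). Hence $(R_1',R_2')\in\mathcal R_1$ whenever both entries are nonnegative. If one entry is negative, silence that user and give the other a Gaussian input, which achieves at least $C_i-M\log M$. This proves Theorem 3.

## VII. Conclusion

The constant-gap optimality of HK coding survives multiple antennas without fading, and one-sided fading without multiple antennas. It does not survive the two together. Short linear codes, which let the receiver reconstruct the interference whenever it collides, gain DoF over every single-letter HK scheme. What holds for all one-sided channels is a multiplicative guarantee, whose best constant lies between $0.632$ and $0.771$.

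Determining that constant remains open. The examples here rely on states that are correlated across subchannels or antennas, and they do not decide whether the scalar two-sided channel admits a universal constant gap.

## Appendix: Proof of Theorem 4

Let $\overline{\Gamma^*_N}$ be the closure of the set of entropy vectors $(H(\xi_I))_{\emptyset\ne I\subseteq\{1,\dots,N\}}$ of finite random variables $\xi_1,\dots,\xi_N$. It is a convex cone [19]. Yashfe [20] proved that no algorithm decides, given $N$ and an integer vector $h$, whether $h\in\overline{\Gamma^*_N}$. We reduce this problem to ours. We may assume that $h$ is nonnegative and nonzero.

*The channel.* Let $\nu=2^N-1$ and $\sigma=\sum_Ih(I)$. Create disjoint groups $\mathcal G_I$ of $h(I)$ subchannels, and put $\mathcal U_I=\bigcup_{i\in I}\mathcal G_{\{i\}}$. All $\sigma$ subchannels are shared. Each of the following sets is drawn using its own uniformly chosen $I$:

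- $B_2$ equals $\mathcal G_I$ with probability $\frac23$, and $\mathcal U_I$ otherwise.
- $B_0$ equals $\mathcal G_I\cup\mathcal U_I$ with probability $\frac23$, and is empty otherwise.

For a pair $(Q,X)$ meeting the power constraint, let $f(T)=I(X;\widetilde X_T|Q)$ as in Section V. Then

$$\mathbb Ef(B_2)-\mathbb Ef(B_0)=\frac{\Lambda(f)}{3\nu},\qquad\Lambda(f)=\sum_I\big[f(\mathcal G_I)-f(\mathcal U_I|\mathcal G_I)-f(\mathcal G_I|\mathcal U_I)\big].$$

*Its sum capacity.* Let $V$ be the output of receiver 1 with the signal of user 1 removed. Fano's inequality gives

$$R_1+R_2\le\sigma\log P+\tfrac1n\big[I(X^n;Z^n)-I(X^n;V^n)\big]+O(1).$$

By the telescoping identity used in [6], the bracket equals

$$\sum_t\big[I(X_t;Z_t|Q_t)-I(X_t;V_t|Q_t)\big],\qquad Q_t=(Z^{t-1},V_{t+1}^n).$$

Conversely, take any $(Q,X)$, let $W$ be Gaussian, and treat interference as noise. This achieves $R_1\ge\sigma\log P-\mathbb Ef(B_0)-O(1)$ and $R_2=\mathbb Ef(B_2)$. Hence

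$$C_{\rm sum}=\sigma\log P+\frac1{3\nu}\sup_{(Q,X)}\Lambda(f)+O(1). \tag{13}$$

Let $[X]$ denote $X$ rounded to the nearest Gaussian integers. As in the deterministic approximation of [21],

$$f(T)=H([X]_T|Q)+O(1) \tag{14}$$

uniformly over inputs. Indeed, $I(X;\widetilde X_T|[X]_T,Q)$ is bounded because the rounding error is bounded. Also, $H([X]_T|\widetilde X_T)$ is bounded because $\widetilde X_T$ estimates $[X]_T$ with bounded mean-square error.

Since $f(\mathcal G_I)\le h(I)\log P+O(1)$, (13) shows that the sum DoF is at most $\sigma+\sigma/(3\nu)$. We show that equality holds if and only if $h\in\overline{\Gamma^*_N}$.

*Necessity.* Suppose that equality holds. Then along some sequence of powers and inputs, $f(\mathcal G_I)/\log P\to h(I)$ for every $I$, and all the conditional terms in $\Lambda$ are $o(\log P)$. By (14),

$$H([X]_{\mathcal U_I}|Q)/\log P\to h(I).$$

The vector on the left is a scaled average of entropy vectors of the $N$ variables $[X]_{\mathcal G_{\{i\}}}$. These variables have finite entropy and can be approximated by finite ones. The vector therefore lies in the closed convex cone $\overline{\Gamma^*_N}$, and so does $h$.

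*Sufficiency.* Fix $\delta>0$ and choose finite variables with $|H(\xi_I)-h(I)|<\delta$ for all $I$. Draw $\ell$ independent copies of them.

For each $I$ with $h(I)\ge1$, compress $\xi_I^\ell$ with a fixed-length source code of rate $h(I)+\delta$ and vanishing error probability. Write its index on $\mathcal G_I$ as $h(I)$ Gaussian integers, each of modulus $O(2^{\ell(1+\delta)/2})$. The power constraint permits $\ell=\log P/(1+\delta)-O(1)$.

For every $I$,

$$H(\xi_I^\ell|X_{\mathcal G_I})\le\delta\ell+o(\ell).$$

This follows from Fano's inequality when $h(I)\ge1$, and from $H(\xi_I)<\delta$ when $h(I)=0$. Both $X_{\mathcal G_I}$ and $X_{\mathcal U_I}$ are functions of $\xi_I^\ell$. So (14), with a constant $Q$, gives

$$f(\mathcal G_I)\ge\ell\,(h(I)-2\delta)-o(\ell),\qquad f(\mathcal U_I|\mathcal G_I)+f(\mathcal G_I|\mathcal U_I)\le(N+1)\delta\ell+o(\ell).$$

Letting $P\to\infty$ and then $\delta\to0$ in (13) gives the sum DoF $\sigma+\sigma/(3\nu)$.

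The channel and this rational number are computable from $h$, so Theorem 4 follows. ■
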